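\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\wE}{\widehat{\mathcal E}}
\newcommand{\cE}{\check{\mathcal E}}
\newcommand{\cF}{\check{\mathcal F}}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title{\bf The non-local Neumann form and its Markov process on an arbitrary bounded open set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the quadratic form of the non-local Neumann problem on a bounded open set $D$, with no assumption on the boundary. We prove that the form, with its maximal domain, is a regular Dirichlet form. For the fractional Laplacian and similar operators, solutions and the heat kernel are H\"older continuous up to the boundary, with constants independent of the shape of $D$. The associated process is a Feller process on $\overline D$ if and only if an explicit integral diverges at every boundary point.
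\end{abstract}

\section{Introduction}

Let $D\subset\R^d$, $d\ge2$, be non-empty, open and bounded, and let $k(x,y)=j(|x-y|)$, where $j$ is a positive non-increasing L\'evy density. The main example is $j(r)=c\,r^{-d-\alpha}$, $0<\alpha<2$. The form
$$
\wE(u,v):=\frac12\iint_{(D^c\times D^c)^c}(u(x)-u(y))(v(x)-v(y))k(x,y)\,dy\,dx
$$
is the energy of the Neumann problem of Dipierro, Ros-Oton and Valdinoci \cite{DRV}:
\begin{equation}\label{neumann}
\left\{\begin{array}{rl}
\mathrm{P.V.}\int_{\R^d}(u(x)-u(y))k(x,y)\,dy=f(x), & x\in D,\\[3pt]
\int_D(u(x)-u(y))k(x,y)\,dy=0, & x\in\R^d\setminus\overline D.
\end{array}\right.
\end{equation}
Its natural domain is $V:=\{u:\ u_{|D}\in L^2(D),\ \wE(u,u)<\infty\}$. Put
$$
\mu(x):=\int_Dk(x,y)\,dy\in(0,\infty],\qquad x\in\R^d .
$$
Assuming $|\partial D|=0$, Vondra\v cek \cite{Von} proved that $\wE$ is a quasi-regular Dirichlet form on $L^2(\R^d,m)$, where $m=\ind_D\,dx+\ind_{D^c}\mu\,dx$. He obtained a process on $\R^d\setminus\partial D$ and, by a time change, a process on $D$. The domain of his form may be smaller than $V$ and need not contain the constants. The boundary is removed from the state space.

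Results that reach the boundary have so far required some regularity of $D$. Regularity of the Dirichlet form is known for smooth sets \cite{Voi} and for Lipschitz sets \cite{FKV,FK}. Ultracontractivity in Lipschitz sets is proved in \cite{CW}. Audrito, Felipe-Navarro and Ros-Oton \cite{AFR} proved H\"older continuity of solutions of \eqref{neumann} in Lipschitz sets, with exponent and constant depending on the set. The optimal exponent for $C^{1,1}$ sets was found in \cite{DRVW}. Cho, Kim, Song and Vondra\v cek \cite{CKSV25,CKSV26} obtained a strong Feller process on $\overline D$ with sharp heat kernel bounds, in a framework that requires $D$ to be $\kappa$-fat. The half-line is studied in \cite{BFS}.

The goal of this paper is to remove all assumptions on the boundary. We prove the following for \emph{every} bounded open set $D$.
\begin{itemize}
\item[(1)] If $j$ is doubling near zero, then $C_c^\infty(\R^d)$ is dense in $V$, and $(\wE,V)$ is a regular Dirichlet form (Theorem \ref{t:regular}).
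\item[(2)] If $j$ satisfies the scaling condition (S) below, then bounded solutions of \eqref{neumann} satisfy a scale invariant H\"older estimate in every ball. Neither the exponent nor the constant depends on $D$ (Theorem \ref{t:holder}). The heat kernel is bounded and H\"older continuous on $\overline D\times\overline D$ (Proposition \ref{p:kernel}). Solutions with $f\in L^p(D)$, $p>1+d/\alpha$, are H\"older continuous on $\R^d$ (Corollary \ref{c:neumann}).
\item[(3)] Under (S), there is a conservative strong Markov process $Z$ with this kernel, starting from every point of $\{\mu=\infty\}$. Its semigroup is Feller on $\overline D$ if and only if $\mu=\infty$ everywhere on $\partial D$ (Theorem \ref{t:process}).
\end{itemize}
We know of no earlier result of any of these kinds that covers all bounded open sets. The classical Neumann Laplacian behaves differently: on a rough set it need not even have compact resolvent.

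We assume more about $j$ than \cite{Von} does. This cannot be avoided, since (1) is false for some non-increasing L\'evy densities. The threshold $1+d/\alpha$ is larger than the threshold $d/\alpha$ of \cite{AFR}, but it cannot be lowered for general sets. Our H\"older exponent is not explicit, and we do not prove two-sided heat kernel bounds.

The main difficulty is that Lebesgue measure on $D$ need not be doubling, while on $D^c$ the energy gives no gain of integrability. We replace the volume of $D\cap B(x,r)$ by $\int_Dj(r+|z-x|)\,dz$, and run De Giorgi's iteration on $D$ only. The exterior error terms are absorbed at each step by using the decay of all previous level sets. The truncation along a fixed Lipschitz barrier and the use of the positive cross term come from Caffarelli, Chan and Vasseur \cite{CCV}. The induction with growing tails is in the manner of Silvestre \cite{Sil}. Our Sobolev inequality rests on a pointwise estimate in the spirit of Haj\l asz \cite{Haj}. Mollifiers built from the kernel were used, for compactness, in \cite{JW}.

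Organization of the paper: Section \ref{s:prelim} fixes the assumptions and proves a Sobolev inequality with a universal constant. Section \ref{s:holder} contains the H\"older estimate, Section \ref{s:form} the regularity of the form, and Section \ref{s:Z} the construction of $Z$. The appendix gives two examples showing sharpness.

\section{Preliminaries on function spaces}\label{s:prelim}

Throughout, $j:(0,\infty)\to(0,\infty)$ is non-increasing and $\int(1\wedge|h|^2)j(|h|)\,dh<\infty$. We use two further conditions.
\begin{itemize}
\item[(D)] There is $c_j$ such that $j(r)\le c_j\,j(2r)$ for $0<r\le1$.
\item[(S)] $j$ is $C^1$, and there are $0<\alpha\le\beta<2$ such that $d+\alpha\le-rj'(r)/j(r)\le d+\beta$ for all $r>0$.
\end{itemize}
Condition (S) holds for the fractional Laplacian and for finite sums of such operators. It implies (D), because
\begin{equation}\label{scaling}
(R/r)^{d+\alpha}\le j(r)/j(R)\le(R/r)^{d+\beta},\qquad 0<r\le R .
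\end{equation}

Let $\Gamma u(x):=\int_{\R^d}(u(x)-u(y))^2k(x,y)\,dy$. Put $K(x,y):=k(x,y)/2$ for $y\in D$ and $K(x,y):=k(x,y)$ for $y\notin D$. Then
\begin{equation}\label{bip}
\wE(u,v)=\int_D\int_{\R^d}(u(x)-u(y))(v(x)-v(y))K(x,y)\,dy\,dx ,
\end{equation}
so $\frac12\int_D\Gamma u\le\wE(u,u)\le\int_D\Gamma u$. We give $V$ the norm $\|u\|_V^2=\|u\|^2_{L^2(D)}+\wE(u,u)$.

The function $\mu_1(y):=\int_D(1\wedge k(y,z))\,dz$ is integrable, and bounded below on bounded sets. From $u(y)^2\le2(u(y)-u(z))^2+2u(z)^2$ we get
\begin{equation}\label{mu1}
\int_{\R^d}u^2\mu_1\,dy\le C(j,d)\,\|u\|_V^2 .
\end{equation}
Hence $V$ embeds in $L^2_{\rm loc}(\R^d)$, and it is a Hilbert space by Fatou's lemma. It contains the bounded Lipschitz functions and is stable under normal contractions. Its bounded elements form an algebra.

For $f\in L^2(D)$, a weak solution of \eqref{neumann} is a function $u\in V$ with $\wE(u,v)=\int_Dfv$ for all $v\in V$. For elements of $V$, inequalities, infima and oscillations are understood almost everywhere. We write $B_s=B(0,s)$.

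In the rest of this section and in Section \ref{s:holder} we assume (S). \emph{The constants $c,C$ then depend only on $d,\alpha,\beta$.}

Given $x_0\in\R^d$ and $r>0$, to \emph{normalize at $(x_0,r)$} means to replace $D$, $j$, $u$ by $(D-x_0)/r$, $j(r\,\cdot)/j(r)$, $u(x_0+r\,\cdot)$. This preserves (S) and makes $j(1)=1$. A right-hand side $f$ gets multiplied by
$$
\phi(r):=r^{-d}j(r)^{-1}.
$$
By \eqref{scaling}, $\phi(r)\le(r/R)^\alpha\phi(R)$ for $r\le R$. When $j(1)=1$ we set
$$
\omega(x):=j(1+|x|),\quad W:=\int_D\omega\,dx,\quad a(dx):=\frac{\ind_D(x)}{W}\,dx,\quad \Pi:=\omega\,a,\quad E:=\frac1W\wE .
$$
Thus $\Pi$ is a probability measure on $D$, and $E$ is given by \eqref{bip} with $a(dx)$ in place of $dx$. By \eqref{scaling}, $\int\omega\,dx\le C$ and $\omega\ge c$ on $B_4$, so $a(B_4)\le C$. For $y\in B_4$ we also have
\begin{equation}\label{kw}
k(x,y)\ge c\,\omega(x)\ \text{ for all }x,\qquad k(x,y)\le C\omega(x)\ \text{ if }|x-y|\ge\tfrac18 .
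\end{equation}

\begin{lemma}\label{l:sobolev}
Let $j(1)=1$, $q:=2(d+\alpha)/d$ and $u\in V$. Then
\begin{gather}
\Pi(u^2)-(\Pi u)^2\le CE(u,u),\label{poincare}\\
\int_{B_4}u^2\,dy+\Big(\int_{B_3}|u|^q\,da\Big)^{2/q}\le C\big(E(u,u)+\Pi(u^2)\big).\label{sobolev}
\end{gather}
If $u=0$ outside $B_3$, the term $\Pi(u^2)$ in \eqref{sobolev} can be omitted.
\end{lemma}

\begin{proof}
By \eqref{kw},
$$
\int_{B_4}\int(u(x)-u(y))^2\,\Pi(dx)\,dy\le CE(u,u).
$$
This gives \eqref{poincare} and the bound for $b:=\int_{B_4}u^2dy$. If $u=0$ outside $B_3$, integrating only over $y\in B_4\setminus B_3$ gives $\Pi(u^2)\le CE(u,u)$.

We may assume $b>0$. Let $x\in B_3$ with $\Gamma u(x)<\infty$, and let $0<s\le1$. Average $u(x)^2\le2(u(x)-u(y))^2+2u(y)^2$ over $y\in B(x,s)$. Since $j(s)\ge s^{-d-\alpha}$, we get
$$
u(x)^2\le C\big(s^\alpha\,\Gamma u(x)+s^{-d}b\big).
$$
The choice $s^{d+\alpha}=b/(b+\Gamma u(x))$ yields $|u(x)|^q\le C(b+\Gamma u(x))\,b^{\alpha/d}$. Integrating over $B_3$ against $a$ gives $\int_{B_3}|u|^qda\le C(b+E(u,u))^{q/2}$.
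\end{proof}

\section{H\"older continuity of solutions}\label{s:holder}

In the next two lemmas $j(1)=1$. We call $v$ \emph{admissible} if $0\le v\in V$ and $v=0$ outside $B_3$. The first lemma is a weak Harnack inequality that holds whatever the position of $D$ relative to $B_3$.

\begin{lemma}\label{l:harnack}
There is $c_0=c_0(d,\alpha,\beta)\in(0,1)$ with the following property. Let $0\le g\in V$, $\lambda\in\R$ and $\epsilon\ge0$. Suppose that $E(g,v)\ge\lambda\int v\,dy-\epsilon\int v\,da$ for all admissible $v$. Then
$$
\inf_{B_1}g\ge c_0(\Pi g+\lambda^+)-\lambda^--\epsilon .
$$
\end{lemma}

\begin{proof}
Put $S:=\Pi g+\lambda^+$. It suffices to find $M=M(d,\alpha,\beta)\ge1$ such that
\begin{equation}\label{claim}
\lambda\ge-1,\quad\epsilon\le1,\quad S\ge M\quad\Longrightarrow\quad g\ge\tfrac12\ \text{ on }B_1 .
\end{equation}
Indeed, take $c_0=1/(2M)$. If $S/M>\lambda^-+\epsilon$, apply \eqref{claim} to $Mg/S$. Otherwise the asserted lower bound is non-positive. So assume $\lambda\ge-1$ and $\epsilon\le1$.

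Let $\psi(x):=2\wedge(|x|-1)^+$ and $h:=g+\psi$. We have $\Gamma\psi\le C\omega$: this is clear on $B_4$, and follows from \eqref{kw} outside $B_4$. For $0<\ell\le2$ put
$$
w:=(\ell-h)^+,\qquad z:=(h-\ell)^+ .
$$
Then $w$ is admissible and $w\le\ell$. Write $\delta F=F(x)-F(y)$. Since $g=\ell-w+z-\psi$ and $wz=0$,
\begin{align}
I(x,y):=-\delta g\,\delta w&=(\delta w)^2+z(x)w(y)+z(y)w(x)+\delta\psi\,\delta w\label{I1}\\
&\ge\tfrac12(\delta w)^2+z(x)w(y)+z(y)w(x)-\tfrac12(\delta\psi)^2 .\label{I2}
\end{align}
The hypothesis, with $v=w$, gives
\begin{equation}\label{test}
\iint I(x,y)K(x,y)\,dy\,a(dx)+\lambda\int w\,dy\le\int w\,da .
\end{equation}

\emph{Step 1: the first level set is small.} Take $\ell=2$, so that $z\ge g-2$. Insert \eqref{I2} in \eqref{test} and use the lower bound in \eqref{kw} for both cross terms. Since $E(\psi,\psi)$, $\int w\,dy$, $\int w\,da$ and $\int\omega\,dy$ are at most $C$, we obtain
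\begin{equation}\label{step1}
S\int(2-h)^+dy+\Big(\int g\,\omega\,dy\Big)\int(2-h)^+da\le C_1 ,
\end{equation}
where $C_1=C_1(d,\alpha,\beta)$. Suppose that $t:=S|B_1|/C_1\ge1$. Then $g/t$ also satisfies our assumptions, with $S/t$ in place of $S$. By \eqref{step1} for $g/t$, we have $\int_{B_1}(2-g/t)^+dy\le|B_1|$. Hence $\int_{B_1}g\,dy\ge t|B_1|$, and so $\int g\,\omega\,dy\ge cS$. Now \eqref{step1} for $g$ gives
\begin{equation}\label{A0}
a(\{h<1\})\le C/S .
\end{equation}

\emph{Step 2: an energy inequality.} Let $\ell_n:=\frac12+2^{-n-1}$ and $A_n:=a(\{h<\ell_n\})$ for $n\ge0$. Fix $n$ and take $\ell:=\ell_n-2^{-n-3}$, the midpoint of $\ell_n$ and $\ell_{n+1}$.

If $h(x)<\ell_n$, we use $I\ge\frac12(\delta w)^2-\frac12(\delta\psi)^2$. If $h(x)\ge\ell_n$, then $w(x)=0$, and \eqref{I1} gives
$$
I(x,y)\ge(\delta w)^2+w(y)\big[z(x)-(2\wedge|x-y|)\big].
$$
Since $\Gamma\psi\le C$ and $\int w\,da\le A_n$, \eqref{test} yields
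\begin{equation}\label{energy}
\tfrac12E(w,w)+\int_{B_3}w(y)\big(\Phi(y)+\lambda\big)\,dy\le CA_n ,
\end{equation}
where
$$
\Phi(y):=\int_{\{h\ge\ell_n\}}\big[z(x)-(2\wedge|x-y|)\big]K(x,y)\,a(dx).
$$
The bracket is at least $(z(x)-2)^+-2\cdot\ind_{\{|x-y|>z(x)\}}$. The first term vanishes on $\{h<\ell_n\}$ and is at least $g-3$. By \eqref{kw} it contributes at least $c(\Pi g-3)$. For the second term we distinguish two cases.
\begin{itemize}
\item If $h(x)\ge1$, then $z(x)\ge\frac18$. By \eqref{kw}, these $x$ contribute at least $-C$.
\item If $\ell_{i+1}\le h(x)<\ell_i$ with $0\le i<n$, then $z(x)\ge2^{-i-4}$. These $x$ contribute at least $-2j(2^{-i-4})A_i\ge-C2^{i(d+2)}A_i$.
\end{itemize}
Therefore
\begin{equation}\label{Phi}
\Phi(y)+\lambda\ge cS-C-C\sum_{i<n}2^{i(d+2)}A_i,\qquad y\in B_3 .
\end{equation}

\emph{Step 3: iteration.} Let $Q:=2^{d+3}\vee2^{2q/(q-2)}$. We show that $A_n\le\eta Q^{-n}$ for all $n$, if $\eta\in(0,1]$ is small and $S$ is large. For $n=0$ this is \eqref{A0}.

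Assume the bound for all indices up to $n$. Then the sum in \eqref{Phi} is at most $2$. So $\Phi+\lambda\ge0$ on $B_3$ once $S$ exceeds a constant independent of $n$, and \eqref{energy} gives $E(w,w)\le CA_n$. On $\{h<\ell_{n+1}\}$ we have $w\ge2^{-n-3}$. By Lemma \ref{l:sobolev} and the choice of $Q$,
$$
A_{n+1}\le2^{(n+3)q}\int w^q\,da\le C2^{nq}A_n^{q/2}\le C\eta^{q/2}Q^{-n}.
$$
This is at most $\eta Q^{-n-1}$ if $CQ\eta^{q/2-1}\le1$. We fix such an $\eta$, and then fix $M$.

Finally $w\ge(\frac12-h)^+$ for every $n$, and $\int w^2dy\le CE(w,w)\le CA_n\to0$ by Lemma \ref{l:sobolev}. Hence $h\ge\frac12$. As $h=g$ on $B_1$, this proves \eqref{claim}.
\end{proof}

Next we allow $g$ to change sign far away. Most of the mass of $\Pi$ may lie there, so this part of $g$ is not a small error, and we must keep track of its sign. For $R\ge8$ let $\chi(x):=1\wedge(2-2|x|/R)^+$, and put
$$
G_0(g):=\Pi(\chi g),\qquad G_1(g):=\Pi((1-\chi)g),\qquad T(g):=\sup_{|z|\ge R/2}|z|^{-\alpha/2}|g(z)| .
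$$

\begin{lemma}\label{l:tail}
Let $g\in V$ be bounded and non-negative on $B_R$, and let $\epsilon\ge0$. Suppose that $E(g,v)\ge-\epsilon\int v\,da$ for all admissible $v$. Then
$$
\inf_{B_1}g\ge c_0\big(G_0(g)+G_1(g)^+\big)-G_1(g)^--\epsilon-CT(g),
$$
where $C$ does not depend on $R$.
\end{lemma}

\begin{proof}
Let $g_1:=(1-\chi)g$. It vanishes on $B_{R/2}\supset B_4$. Hence, for admissible $v$,
$$
-E(g_1,v)=\int v(y)\int g_1(z)k(y,z)\,a(dz)\,dy+\int v(y)\int_{D^c}g_1(z)k(y,z)\,dz\,a(dy).
$$
Let $y\in B_3$ and $|z|\ge4$. The mean value theorem and (S) give $|k(y,z)-\omega(z)|\le C\omega(z)/|z|$. So the first inner integral is at least $G_1(g)-CT(g)$. The second is at least $-CT(g)$, because $k(y,z)\le C|z|^{-d-\alpha}$.

Thus $\chi g=g-g_1$ satisfies the assumptions of Lemma \ref{l:harnack} with $\lambda=G_1(g)-CT(g)$ and with $\epsilon+CT(g)$ in place of $\epsilon$. It remains to note that $\lambda\mapsto c_0\lambda^+-\lambda^-$ is $1$-Lipschitz.
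\end{proof}

\begin{theorem}\label{t:holder}
Assume {\rm(S)}. There are $\gamma\in(0,1)$ and $C$, depending only on $d,\alpha,\beta$, such that the following holds for every bounded open set $D$, every $x_0\in\R^d$ and every $r>0$. Let $u\in V$ be bounded and $f\in L^\infty(D)$. Suppose that $\wE(u,v)=\int_Dfv$ for all $v\in V$ vanishing outside $B(x_0,2r)$. Then $u$ has a version satisfying
$$
|u(x)-u(y)|\le C\Big(\frac{|x-y|}{r}\Big)^{\gamma}\big(\|u\|_{L^\infty(\R^d)}+\phi(r)\|f\|_{L^\infty(D)}\big),\qquad x,y\in B(x_0,r).
$$
\end{theorem}

\begin{proof}
Let $\Lambda:=2\|u\|_\infty+\phi(r)\|f\|_\infty$, which we may assume positive. Fix $x_1\in B(x_0,r)$ and put $r_n:=rR^{-n}$. It suffices to find $R\ge8$ and $\gamma\in(0,\alpha/4]$, depending only on $d,\alpha,\beta$, such that
\begin{equation}\label{osc}
\osc_{B(x_1,r_n)}u\le\Lambda R^{-\gamma n},\qquad n\in\mathbb Z .
\end{equation}
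This is obvious for $n\le0$. Assume it for all indices up to some $n\ge0$. Let
$$
g:=\Lambda^{-1}R^{\gamma n}\Big(u-\inf_{B(x_1,r_n)}u\Big),\qquad g':=1-g,
$$
and normalize at $(x_1,r_{n+1})$. Then $0\le g\le1$ on $B_R$. By the induction hypothesis, $|g|\le R^{\gamma i}$ on $B_{R^{i+1}}$ for $i\ge0$. So $|g(z)|$ and $|g'(z)|$ are at most $2|z|^\gamma$ for $|z|\ge1$, and $T(g),T(g')\le2(R/2)^{-\alpha/4}$. Both functions satisfy the assumptions of Lemma \ref{l:tail} with
$$
\epsilon=\Lambda^{-1}R^{\gamma n}\phi(r_{n+1})\|f\|_\infty\le R^{-\alpha}.
$$

Write $G_i=G_i(g)$ and $G_i'=G_i(g')$. Then
$$
G_0,G_0'\ge0,\qquad G_1+G_1'\ge0,\qquad G_0+G_0'+G_1+G_1'=1 .
$$
We claim that $c_0(G_0+G_1^+)-G_1^-\ge c_0^2/8$, or that the same holds with primes. This is clear if $G_1\ge c_0/8$ or $G_1'\ge c_0/8$. Otherwise $|G_1|,|G_1'|<c_0/8$. Then one of $G_0,G_0'$ is at least $3/8$, and the corresponding expression is at least $c_0/4$. The claim follows.

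Fix $R$ so large that the terms $\epsilon+CT$ in Lemma \ref{l:tail} are at most $c_0^2/16$. Then $g$ or $g'$ is at least $c_0^2/16$ on $B_1$, so $\osc_{B_1}g\le1-c_0^2/16$. If $\gamma$ is so small that $R^{-\gamma}\ge1-c_0^2/16$, we obtain \eqref{osc} for $n+1$.
\end{proof}

\section{Regularity of the Dirichlet form}\label{s:form}

In this section we assume only (D), and constants may depend on $d$ and $j$. Translations do not act on $V$, so the usual mollification argument is not available. We prove instead a pointwise bound, in which $D$ plays no role.

\begin{lemma}\label{l:mollifier}
Assume {\rm(D)}. There is $C$ such that for every $\eta\in(0,1)$ one can find a smooth probability density $\rho$, supported in $\overline{B_\eta}$, with
$$
\Gamma(\rho*u)(x)\le C\big(\Gamma u(x)+\sup|u|^2\big)
$$
for all bounded measurable $u$ and all $x\in\R^d$.
\end{lemma}

\begin{proof}
If $\int j(|h|)\,dh<\infty$, any $\rho$ will do, so assume that this integral is infinite. Let $\pi$ be the measure on $(0,\infty)$ with $\pi((r,\infty))=j(r+)$. Then
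$$
\Gamma u(x)=\int\Omega_s(u)\,\pi(ds),\qquad\text{where }\ \Omega_s(u):=\int_{B(x,s)}(u(y)-u(x))^2dy .
$$
Moreover $\int s^d(1\wedge s)^2\pi(ds)<\infty$ and $\int_{(0,1]}s^d\pi(ds)=\infty$. We may assume $u(x)=0$. Put $U(s):=\Omega_{2s}(u)$. By (D),
\begin{equation}\label{U}
\int_{(0,1]}U(s)\,\pi(ds)\le\int_{|h|<2}u(x+h)^2j(|h|/2)\,dh\le c_j\Gamma u(x).
\end{equation}

Fix a probability density $\varphi\in C_c^\infty(B_1)$. Let $\varphi_t:=t^{-d}\varphi(\cdot/t)$ and $u_t:=\varphi_t*u$. If $s\le t$, we use that $|\nabla u_t|\le Ct^{-1-d/2}U(t)^{1/2}$ on $B(x,t)$. If $s>t$, we use that $\|u_t\|^2_{L^2(B(x,s))}\le U(s)$ and $|u_t(x)|\le Ct^{-d/2}U(t)^{1/2}$. In both cases
$$
\Omega_s(u_t)^{1/2}\le U(s)^{1/2}+C(s/t)^{d/2}\big(1\wedge(s/t)\big)U(t)^{1/2}.
$$
For $\varepsilon>0$ let $b(s):=s^d(s\wedge\varepsilon)^2$. Since $1\wedge(s/t)\le(s\wedge\varepsilon)/(t\wedge\varepsilon)$,
\begin{equation}\label{Om}
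\Omega_s(u_t)^{1/2}\le U(s)^{1/2}+C\big(b(s)/b(t)\big)^{1/2}U(t)^{1/2}.
\end{equation}

As $\varepsilon\to0$, $\varepsilon^{-2}\int_{(0,\eta]}b\,d\pi$ tends to infinity, while $\varepsilon^{-2}\int_{(\eta,1]}b\,d\pi$ stays bounded. So we can choose $\varepsilon$, and then a compact interval $J\subset(0,\eta]$, such that
$$
\Theta:=\int_Jb\,d\pi\ge\frac12\int_{(0,1]}b\,d\pi .
$$
Define $\rho:=\Theta^{-1}\int_J\varphi_t\,b(t)\,\pi(dt)$. By Minkowski's inequality, \eqref{Om}, the Cauchy--Schwarz inequality and \eqref{U},
\begin{align*}
\Omega_s(\rho*u)^{1/2}&\le U(s)^{1/2}+C\,\frac{b(s)^{1/2}}{\Theta}\int_J\big(b(t)U(t)\big)^{1/2}\pi(dt)\\
&\le U(s)^{1/2}+C\Big(\frac{b(s)}{\Theta}\,\Gamma u(x)\Big)^{1/2}.
\end{align*}
Squaring and integrating gives $\int_{(0,1]}\Omega_s(\rho*u)\,\pi(ds)\le C\,\Gamma u(x)$. The integral over $s>1$ is at most $C\sup|u|^2$.
\end{proof}

\begin{theorem}\label{t:regular}
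Assume {\rm(D)} and let $D$ be any bounded open set. Let $m'$ be a Radon measure on $\R^d$ equivalent to Lebesgue measure, and let
$$
\mathcal F':=\{u\in L^2(\R^d,m'):\ \wE(u,u)<\infty\}.
$$
Then $(\wE,\mathcal F')$ is a regular Dirichlet form on $L^2(\R^d,m')$ with core $C_c^\infty(\R^d)$. In particular, $C_c^\infty(\R^d)$ is dense in $V$.
\end{theorem}

\begin{proof}
The form is Markovian, it is closed by Fatou's lemma, and $C_c^\infty(\R^d)\subset\mathcal F'$. We must approximate a given $u\in\mathcal F'$ by test functions.

By dominated convergence, $(-n)\vee u\wedge n\to u$ in $\mathcal F'$, so we may assume that $u$ is bounded. Take smooth cut-offs $0\le\chi_n\le1$ with compact support and $\chi_n=1$ on $B_{2n}$. If $D\subset B_n$, then
$$
\wE\big((1-\chi_n)u,(1-\chi_n)u\big)\le|D|\sup|u|^2\int_{|h|>n}j(|h|)\,dh\longrightarrow0 .
$$
So we may also assume that $u$ has compact support.

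Let $\rho_n$ be given by Lemma \ref{l:mollifier} with $\eta=2^{-n}$, and put $u_n:=\rho_n*u\in C_c^\infty(\R^d)$. These functions are uniformly bounded, are supported in a fixed ball, and converge to $u$ in $L^2(dx)$. Along a subsequence they converge almost everywhere, and hence in $L^2(m')$. Integrating the bound of Lemma \ref{l:mollifier} over $D$ shows that $(u_n)$ is bounded in $\mathcal F'$. So the subsequence converges weakly to $u$ in $\mathcal F'$. The closure of $C_c^\infty(\R^d)$ is weakly closed, and therefore contains $u$.

For the last assertion take $m'=(\ind_D+\mu_1)\,dx$. By \eqref{mu1}, $\mathcal F'=V$ with equivalent norms.
\end{proof}

\begin{remark}
(i) By \cite[Theorem 7.2.1]{FOT}, the form is associated with a Hunt process on all of $\R^d$. If $m'$ is finite, as in the last step of the proof, then $1\in\mathcal F'$ and the process is conservative.

(ii) The measure $m$ of \cite{Von} is Radon exactly when $\int_{D^c}\mu\,dx<\infty$, since $\mu$ is integrable at infinity. So, under (D), the quasi-regular form of \cite{Von} is regular on $L^2(\R^d,m)$ if and only if this integral is finite.
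\end{remark}

\section{The process $Z$}\label{s:Z}

From now on we assume (S). After normalizing at a point of $D$, we have $0\in D$, $\operatorname{diam}D=1$ and $j(1)=1$. This multiplies time by a constant. Then $c\le\omega\le1$ on $D$, so both $a$ and $\Pi$ are comparable to $|D|^{-1}\ind_D\,dx$. Put
$$
\nu:=1+d/\alpha .
$$

Let $\cF:=\{u_{|D}:u\in V\}$. Each $f\in\cF$ has a unique extension $\tilde f\in V$ of least energy, obtained by orthogonal projection. Put $\cE(f,f):=\wE(\tilde f,\tilde f)$. Then
\begin{equation}\label{trace}
\wE(\tilde f,v)=\cE(f,v_{|D}),\qquad v\in V .
\end{equation}
Truncation does not increase energy, so $\inf_Df\le\tilde f\le\sup_Df$, and $\cE$ is Markovian. It is closed because $V$ is complete. By Theorem \ref{t:regular}, $(\cE,\cF)$ is a regular Dirichlet form on $L^2(\overline D,\ind_D\,dx)$.

If $|\partial D|=0$, minimizing separately at each exterior point gives the expression found in \cite{Aba,Von}:
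$$
\cE(f,f)=\frac12\iint_{D\times D}(f(x)-f(y))^2\Big(k(x,y)+\int_{D^c}\frac{k(x,z)k(z,y)}{\mu(z)}\,dz\Big)dy\,dx .
$$
In that case $\cF$ consists of all $f\in L^2(D)$ for which the integral is finite.

Let $(P_t)$ be the semigroup of $(\cE,\cF)$, $L$ its generator and $(R_\lambda)$ its resolvent. Note that $P_t1=1$.

\begin{proposition}\label{p:kernel}
For $t>0$ there is a continuous symmetric function $p_t\ge0$ on $\R^d\times\R^d$ such that $x\mapsto\int_Dp_t(x,y)f(y)\,dy$ is the continuous version of $\widetilde{P_tf}$, for every $f\in L^2(D)$. For $0<t\le1$ and all $x,x',y$,
$$
p_t(x,y)\le\frac{C}{|D|}\,t^{-\nu},\qquad|p_t(x,y)-p_t(x',y)|\le\frac{C}{|D|}\,t^{-\nu}\Big(\frac{|x-x'|}{t^{1/\alpha}}\Big)^\gamma .
$$
For $t>1$ the bounds for $t=1$ hold. The constants $C,\gamma$ depend only on $d,\alpha,\beta$.
\end{proposition}

\begin{proof}
The form $W^{-1}\cE$ on $L^2(a)$ also has the semigroup $(P_t)$. By \eqref{sobolev},
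$$
\|f\|^2_{L^q(a)}\le C\big(W^{-1}\cE(f,f)+\|f\|_{L^2(a)}^2\big),\qquad q=\frac{2\nu}{\nu-1}.
$$
By Varopoulos' theorem \cite[Theorem 2.4.2, Corollary 2.4.3]{Dav}, such an inequality for a Dirichlet form implies $\|P_t\|_{L^2(a)\to L^\infty}\le Ct^{-\nu/2}$ for $t\le1$. By duality the same bound holds from $L^1(a)$ to $L^2(a)$. Since $LP_t=P_{t/3}(LP_{t/3})P_{t/3}$ and $\|LP_s\|_{L^2\to L^2}\le1/s$, we get
$$
\|P_tf\|_\infty+t\|LP_tf\|_\infty\le Ct^{-\nu}\|f\|_{L^1(a)},\qquad t\le1 .
$$
By \eqref{trace}, $u:=\widetilde{P_tf}$ is a bounded weak solution of \eqref{neumann} with right-hand side $-LP_tf$. Apply Theorem \ref{t:holder} with $r=t^{1/\alpha}$, noting that $\phi(r)\le t$. It gives
$$
|u(x)-u(x')|\le Ct^{-\nu}\big(|x-x'|/t^{1/\alpha}\big)^\gamma\|f\|_{L^1(a)}
$$
for $|x-x'|<r$. For larger distances this follows from the bound on $\|u\|_\infty$. For $t>1$ use $P_t=P_1P_{t-1}$.

So the positive functional $f\mapsto u(x)$ has a probability density $p^0_t(x,\cdot)$ on $D$, which satisfies both bounds for almost every $y$. By symmetry and the semigroup property, $p_t(x,y):=\int_Dp^0_{t/2}(x,z)p^0_{t/2}(y,z)\,dz$ has all the stated properties.
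\end{proof}

We now write $P_tf(x)=\int_Dp_t(x,y)f(y)\,dy$ for every $x$. This is continuous in $t>0$, by the semigroup property and strong continuity in $L^2(D)$.

\begin{corollary}\label{c:neumann}
Let $\nu<p<\infty$, $f\in L^p(D)$ and $\int_Df=0$. The weak solution of \eqref{neumann} with $\int_Du=0$ satisfies
$$
\|u\|_{C^{\gamma'}(\R^d)}\le C|D|^{-1/p}\|f\|_{L^p(D)},
$$
where $\gamma'>0$ and $C$ depend only on $d,\alpha,\beta,p$.
\end{corollary}

\begin{proof}
Put $F:=|D|^{-1/p}\|f\|_{L^p(D)}$, and note that $p>2$. By \eqref{poincare}, $\|P_tf\|_{L^2(a)}\le Ce^{-ct}F$. By the spectral theorem, $u=\int_0^\infty P_tf\,dt$ with convergence in $V$.

Choose $\sigma\in(0,\gamma]$ with $\nu+\sigma/\alpha<p$. The two bounds of Proposition \ref{p:kernel} imply the second one with $\sigma$ in place of $\gamma$. Since $p_t(x,\cdot)$ is a probability density on $D$, H\"older's inequality gives, for $t\le1$,
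$$
|P_tf(x)|\le Ct^{-\nu/p}F,\qquad|P_tf(x)-P_tf(x')|\le Ct^{-(\nu+\sigma/\alpha)/p}|x-x'|^{\sigma/p}F .
$$
For $t>1$, writing $P_t=P_1P_{t-1}$ gives $\|P_tf\|_{C^{\sigma/p}}\le Ce^{-ct}F$. Integrating in $t$ proves the claim with $\gamma'=\sigma/p$.
\end{proof}

It remains to understand the behaviour of $P_t$ as $t\to0$. Let
$$
D^*:=\{x\in\R^d:\ \mu(x)=\infty\}.
$$
Then $D\subset D^*\subset\overline D$. Define a Markov kernel $H$ on $\overline D$ by
$$
Hf(x):=f(x)\ \text{ if }x\in D^*,\qquad Hf(x):=\int_D\frac{k(x,z)}{\mu(x)}f(z)\,dz\ \text{ if }x\notin D^* .
$$
For bounded $f$, the function $R_\lambda f(x)=\int_0^\infty e^{-\lambda t}P_tf(x)\,dt$ is continuous on $\overline D$.

\begin{lemma}\label{l:limit}
For $f\in C(\overline D)$ and $x_0\in\overline D$, we have $\lambda R_\lambda f(x_0)\to Hf(x_0)$ as $\lambda\to\infty$.
\end{lemma}

\begin{proof}
For bounded measurable $f$, let $u_\lambda$ be the extension of least energy of $\lambda R_\lambda f$. It is bounded, and
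\begin{equation}\label{res}
\wE(u_\lambda,v)=\lambda\int_D(f-u_\lambda)v,\qquad v\in V .
\end{equation}
By Theorem \ref{t:holder} it is continuous on $\R^d$, so it equals $\lambda R_\lambda f$ on $\overline D$. Also $u_\lambda\to f$ in $L^2(D)$.

We apply Lemma \ref{l:tail} after normalizing at $(x_0,r)$ with $r$ small. In the original coordinates, the measure $\Pi$ of that lemma is
$$
\Pi_r(dz)=\frac{j(r+|z-x_0|)}{W(r)}\ind_D(z)\,dz,\qquad W(r):=\int_Dj(r+|z-x_0|)\,dz .
$$
As $r\downarrow0$, $W(r)$ increases to $\mu(x_0)$.

\emph{Case 1: $\mu(x_0)=\infty$.} Since $\lambda R_\lambda(x_0,\cdot)$ is a probability measure, it suffices to show that $u_\lambda(x_0)\to0$ for $f=\ind_{D\setminus B(x_0,\delta)}$, for each $\delta>0$. Put
$$
M_\lambda(s):=\sup_{B(x_0,s)}u_\lambda,\qquad M(s):=\limsup_{\lambda\to\infty}M_\lambda(s).
$$
Let $s\le\delta$, $r\le s/8$ and $R=s/r$. The function $g:=M_\lambda(s)-u_\lambda$ is non-negative on $B(x_0,s)$, and $|g|\le1$. By \eqref{res}, Lemma \ref{l:tail} applies with $\epsilon=0$. We have $T(g)\le C(r/s)^{\alpha/2}$ and
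$$
|G_1(g)|\le\Pi_r\big(\{|z-x_0|\ge s/2\}\big)\le|D|\,j(s/2)/W(r)=:\eta(r).
$$
As $G_0(g)=\Pi_rg-G_1(g)$, the lemma gives
$$
M_\lambda(r)\le(1-c_0)M_\lambda(s)+c_0\,\Pi_ru_\lambda+2\eta(r)+C(r/s)^{\alpha/2}.
$$
When $\lambda\to\infty$, $\Pi_ru_\lambda\to\Pi_rf\le\eta(r)$. When $r\to0$, $\eta(r)\to0$. Taking these limits in this order, we get $M(0+)\le(1-c_0)M(s)$. Letting $s\to0$ shows that $M(0+)=0$.

\emph{Case 2: $\mu(x_0)<\infty$.} Now $\Pi_r\to H(x_0,\cdot)$ in total variation. Fix $\lambda$, and put $u=u_\lambda$ and $b:=Hu(x_0)-u(x_0)$. Fix $R\ge8$ and apply Lemma \ref{l:tail} to $g:=u-\inf_{B(x_0,Rr)}u$, with $\epsilon=2\lambda\|f\|_\infty\phi(r)$.

Let $r\to0$. Then $\epsilon\to0$. By continuity of $u$, both $\inf_{B(x_0,r)}g$ and $G_0(g)$ tend to $0$, and $G_1(g)\to b$. Hence
$$
c_0b^+-b^-\le C\|f\|_\infty R^{-\alpha/2}.
$$
As $R$ is arbitrary, $b\le0$. The same argument for $-u$ gives $b=0$. Thus $u_\lambda(x_0)=Hu_\lambda(x_0)$. This tends to $Hf(x_0)$, because $u_\lambda\to f$ boundedly and in measure on $D$.
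\end{proof}

\begin{theorem}\label{t:process}
Assume {\rm(S)} and let $D$ be any bounded open set.
\begin{itemize}
\item[(i)] $\lim_{t\to0}P_tf(x)=Hf(x)$ for all $f\in C(\overline D)$ and $x\in\overline D$.
\item[(ii)] There is a conservative strong Markov process $Z$ on $D^*$, starting from every point of $D^*$, with transition density $p_t(x,y)$ with respect to $\ind_D(y)\,dy$. Its paths are right-continuous and have left limits in $\overline D$.
\item[(iii)] $(P_t)$ is a Feller semigroup on $C(\overline D)$ if and only if
$$
\int_Dk(x,y)\,dy=\infty\qquad\text{for every }x\in\partial D .
$$
\end{itemize}
\end{theorem}

\begin{proof}
We use Ray's theorem (\cite{Ray}, see also \cite[\S9]{Sha}). Let $(R_\lambda)$ be a resolvent of positive operators on the continuous functions of a compact metric space. Suppose that $\lambda R_\lambda1=1$ and that the range of $R_1$ separates points. Then $(R_\lambda)$ is the Laplace transform of a Markov transition semigroup $(Q_t)_{t\ge0}$ for which $t\mapsto Q_tf(x)$ is right-continuous on $[0,\infty)$ whenever $f$ is continuous. This semigroup is realized by a strong Markov process with c\`adl\`ag paths. Almost surely, the process lies at all times in $\{x:Q_0(x,\cdot)=\delta_x\}$.

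We check that points are separated. Suppose that $R_1f(x)=R_1f(x')$ for all $f\in C(\overline D)$. By the resolvent equation the same holds for every $R_\lambda$. Lemma \ref{l:limit} then gives $H(x,\cdot)=H(x',\cdot)$. If one of the points lies in $D^*$, this measure is a point mass, and $x=x'$. Otherwise $k(x,\cdot)$ and $k(x',\cdot)$ are proportional on $D$. Taking gradients and using $j'<0$, we find that $z-x$ and $z-x'$ are parallel for all $z\in D$. Since $D$ is open and $d\ge2$, this forces $x=x'$.

So Ray's theorem applies on $\overline D$. Uniqueness of Laplace transforms gives $Q_t=P_t$ for $t>0$, and Lemma \ref{l:limit} gives $Q_0=H$. Since $H(x,\cdot)=\delta_x$ exactly when $x\in D^*$, (i) and (ii) follow.

Each $P_t$ preserves $C(\overline D)$. For such a Markov semigroup, strong continuity is equivalent to the pointwise convergence $P_tf\to f$ for all $f\in C(\overline D)$. By (i), this means $D^*=\overline D$.
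\end{proof}

\begin{remark}
A point $x\in\partial D\setminus D^*$ is a branching point. A particle placed there behaves like one in the exterior: it jumps into $D$ at once, with density $k(x,\cdot)/\mu(x)$.

For example, let $j(r)=r^{-d-\alpha}$ and $D=\{(x',x_d):0<x_d<1,\ |x'|<x_d^\sigma\}$ with $\sigma\ge1$. Then $\mu(0)$ is comparable to $\int_0^1t^{\sigma(d-1)-d-\alpha}dt$, and $\mu=\infty$ at all other boundary points. So the semigroup is Feller if and only if $\sigma\le1+\alpha/(d-1)$.
\end{remark}

\section{Appendix: Two examples}

\begin{example}[The exponent $\nu$ is sharp]
Let $j(r)=r^{-d-\alpha}$. Put $x_n=2^{-n}e_1$, $\rho_n=4^{-n}$ and $r_n=\rho_n^{(d+\alpha)/d}$, and let $D=\bigcup_{n\ge4}B(x_n,r_n)$. Here constants may depend on $D$.

For $i\ne n$, the distance from $B(x_n,2\rho_n)$ to $B(x_i,r_i)$ is at least $2^{-i-2}$. Moreover $\sum_ir_i^d2^{i(d+\alpha)}<\infty$. So $w_n(x):=1\wedge(2-|x-x_n|/\rho_n)^+$ satisfies
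$$
\wE(w_n,w_n)\le\int_D\Gamma w_n\le C\big(r_n^d\rho_n^{-\alpha}+\rho_n^d\big)=2Cr_n^d\rho_n^{-\alpha}.
$$
Its restriction to $D$ is $f_n=\ind_{B(x_n,r_n)}$. Jensen's inequality for the spectral measure of $f_n$ gives
$$
\langle P_tf_n,f_n\rangle\ge c\,\|f_n\|_{L^1},\qquad t\le\rho_n^\alpha .
$$
Hence $\sup_{D\times D}p_t\ge c\,r_n^{-d}=c\rho_n^{-\alpha\nu}$ for such $t$. It follows that $\sup_{D\times D}p_t\ge ct^{-\nu}$ for all small $t$.

Let $f_n^0$ be $f_n$ minus its mean over $D$, and let $u_n=\int_0^\infty P_tf_n^0\,dt$. For large $n$,
$$
\langle u_n,f_n\rangle\ge\int_0^{\rho_n^\alpha}\langle P_tf_n^0,f_n^0\rangle\,dt\ge c\rho_n^\alpha\|f_n\|_{L^1}.
$$
Thus $\|u_n\|_\infty\ge c\rho_n^\alpha$, while $\|f_n^0\|_{L^p}\le C\rho_n^{\alpha\nu/p}$. So the estimate of Corollary \ref{c:neumann} fails for every $p<\nu$.
\end{example}

\begin{example}[Condition (D) cannot be dropped]
Let $d=2$, $r_{n+1}=r_n^{1.1}$ and $\delta_n=r_n^{1.74}$. Take $r_0$ so small that $\delta_n\le r_{n+1}/2$, $r_{n+1}\le r_n/2$ and $\sum r_n<1$. Put $I_n=(r_n,r_n+\delta_n)$ and
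$$
j(r)=e^{-r}+\sum_{n\ge0}r_n^{-3.9}\ind_{(0,r_n)}(r),\qquad D=(-2,2)\times\bigcup_{n\ge0}\big(I_n\cup(-I_n)\big).
$$
Then $j$ is a positive non-increasing L\'evy density and $|\partial D|=0$, as required in \cite{Von}.

Let $u(x)=\operatorname{sign}x_2$. If $|x_2|\in I_i$, the terms of $j$ with $n\ge i$ do not contribute to $\Gamma u(x)$. So $\Gamma u(x)\le Cr_{i-1}^{-1.9}$ for $i\ge1$, and $\Gamma u(x)\le C$ for $i=0$. Since $\delta_i=r_{i-1}^{1.914}$, we get $u\in V$. We show that $u$ is not a limit in $V$ of continuous functions.

Take independent uniformly distributed random variables: $\xi_0$ on $(-1,1)$, $t_n$ on $I_n$, $y_n$ on $(r_{n+1},\frac32r_{n+1})$, and $\sigma_n$, $\sigma_n'$ on the centred intervals of lengths $\sqrt{r_nr_{n+1}}$ and $r_{n+1}$. Put
$$
\xi_{n+1}=\xi_n+\sigma_n+\sigma_n',\qquad X_n=(\xi_n,t_n)\in D,\qquad Y_n=(\xi_n+\sigma_n,y_n).
$$
Then $|X_n-Y_n|^2\le(r_n-r_{n+1}/2)^2+r_nr_{n+1}/4<r_n^2$ and $|X_{n+1}-Y_n|<r_{n+1}$.

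The density of $(X_n,Y_n)$ is at most $\delta_n^{-1}r_n^{-1/2}r_{n+1}^{-3/2}=r_n^{-3.89}$, hence at most $r_n^{0.01}k$. The density of $(X_{n+1},Y_n)$ is at most $\delta_{n+1}^{-1}r_{n+1}^{-2}=r_{n+1}^{-3.74}$, hence also at most $r_n^{0.01}k$. Therefore
$$
|\mathbb E\,v(X_n)-\mathbb E\,v(X_{n+1})|\le2r_n^{0.005}\Big(\int_D\Gamma v\Big)^{1/2},\qquad v\in V .
$$
Since also $|\mathbb E\,v(X_0)|\le C\|v\|_{L^2(D)}$, the limit $\ell_+(v):=\lim_n\mathbb E\,v(X_n)$ is a bounded linear functional on $V$. Define $\ell_-$ in the same way after reflecting in the line $x_2=0$.

For continuous $v\in V$, both functionals equal $\mathbb E\,v(\lim_n\xi_n,0)$. But $\ell_\pm(u)=\pm1$. So continuous functions are not dense in $V$, and Theorem \ref{t:regular} fails for this kernel.
\end{example}

\end{document}
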